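\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\cG{{\mathcal G}}
\def\cT{{\mathcal T}}
\def\BZ{{\mathcal B}}
\def\ri{{\mathrm i}}
\def\Id{{\mathrm{Id}}}
\def\bk{{\mathbf k}}
\def\haus{{\mathfrak h}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}

\title{Localised Wannier functions for metals from a single trial state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cornean, Gontier, Levitt and Monaco proved that the lowest $N$ bands of a three-dimensional metal lie in a smooth family of subspaces of dimension $N+1$, provided that the relevant band crossings occur on points and curves. We give a short proof of their theorem, including the outer window and time-reversal symmetry. The constraints on the subspace are linear in terms of its Slater determinant, and this lets us write a solution explicitly from one generic trial state and one cut-off function. No Chern numbers, homotopies or smoothing arguments are needed. The construction also yields $N+1$ orthonormal, rapidly decaying Wannier functions in the absence of time-reversal symmetry.
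\end{abstract}

\section{Introduction}

This paper is concerned with the existence of localised Wannier functions when there is no spectral gap. The energy bands of a crystal are the eigenvalues of a family of operators $H(\bk)$, indexed by the Brillouin zone. Suppose that the $N$ lowest eigenvectors lie in the span of a few orthonormal vectors which are smooth and periodic in $\bk$. The corresponding Wannier functions then decay faster than any polynomial, and the bands can be read off from a small smooth matrix. This is the basis of Wannier interpolation \cite{YWVS}.

In an insulator the projector $P_N(\bk)$ on the $N$ lowest bands is smooth, and in dimension three it has a smooth frame exactly when its Chern numbers vanish \cite{BPCMM,Panati}. In a metal $P_N$ is singular where the bands $N$ and $N+1$ meet. Souza, Marzari and Vanderbilt \cite{SMV} proposed to work instead with a smooth projector $P$ of higher rank whose range contains that of $P_N$. Cornean, Gontier, Levitt and Monaco \cite{CGLM} proved that rank $N+1$ suffices under mild assumptions on the crossings. They also showed that $P$ can be confined to the first $N+2$ bands and can be made time-reversal symmetric.

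The proof in \cite{CGLM}, which is the only one we know of, solves an extension problem. The singularities of $P_{N+1}$ are enclosed in a connected region, and a version of the Nielsen--Ninomiya theorem shows that the Chern number on its boundary is zero. A frame is built on this boundary, a surface of arbitrary genus, by parallel transport and contraction of unitary loops. It is then extended inwards, and the resulting projector is smoothed. In the symmetric case the region is first cut along discs, on which a second extension problem has to be solved.

Our proof has no extension problem. It rests on the observation that the Slater determinants of the $(N+1)$-dimensional spaces between $\Ran P_N(\bk)$ and $\Ran P_{N+2}(\bk)$ form, together with zero, a \emph{linear} space. Let $\Pi(\bk)$ be the orthogonal projector on this space, and let $D(\bk)$ be the one on the line of Slater determinants of $\Ran P_{N+1}(\bk)$. We take for $P$ the one-body density matrix of
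\[
\Psi=\chi\,Da+(1-\chi)\,\Pi a ,
\]
where $a$ is a trial state of $N+1$ fermions and $\chi$ is a cut-off function. The two terms cannot cancel, since both have non-negative overlap with $a$. A dimension count shows that, for generic $a$ and suitable $\chi$, they never vanish together. The formula is symmetric under time reversal whenever its ingredients are.

The tools themselves are classical. Projecting trial functions is the usual first step in computing Wannier functions \cite{MV,SMV}, and smoothly weighted projections are applied to entangled bands in \cite{DL}. The passage from a subspace to its Slater determinant is the Pl\"ucker embedding; see \cite{MAM} for its use in band theory. Our dimension count is the standard proof of parametric transversality \cite[Chap.~2, \S3]{GP}. The related fact that bundles of large rank have nowhere vanishing sections enters the work on Parseval frames \cite{AK,CMM} and has symmetric versions \cite{DG,Meyer}; Sard's lemma also appears in one step of \cite{CGLM}. Our contribution is the formula above, which reduces the whole theorem to that count.

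Section~\ref{sec:main} states the results. Section~\ref{sec:tools} proves the two lemmas that we need, and Section~\ref{sec:proof} proves the theorem. The Bloch frame is constructed in Appendix~\ref{app:frame}.

\section{Main results}\label{sec:main}

\subsection{Statement of the problem}

We adopt the setting of \cite{CGLM}. The Brillouin zone is the torus $\BZ:=\R^3/\Z^3$, and $H(\bk)$, $\bk\in\BZ$, is a smooth family of self-adjoint operators on a complex Hilbert space $\cH$ of dimension $M\le\infty$. For unbounded operators this means that $H(\bk)$ is uniformly bounded below and has a compact resolvent depending smoothly on $\bk$. Smooth always means $C^\infty$ in norm, and all projectors are orthogonal. For two projectors, $R\le Q$ means $\Ran R\subset\Ran Q$.

Let $\varepsilon_1(\bk)\le\varepsilon_2(\bk)\le\cdots$ be the eigenvalues, repeated according to multiplicity. The crossing sets
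\[
K_n:=\{\bk\in\BZ:\ \varepsilon_n(\bk)=\varepsilon_{n+1}(\bk)\}
\]
are closed, with $K_M:=\emptyset$ if $M$ is finite. On $\BZ\setminus K_n$ the spectral projector $P_n(\bk)$ of the $n$ lowest eigenvalues is smooth, by the Riesz formula. We have $P_n\le P_{n'}$ for $n\le n'$ wherever both are defined.

A \emph{conjugation} is an antiunitary operator whose square is the identity. The system is \emph{time-reversal symmetric} (TRS) if $H(-\bk)=\theta H(\bk)\theta$ for some conjugation $\theta$ of $\cH$. In that case $K_n=-K_n$, and each $P_n$ is TRS, meaning that $P_n(-\bk)=\theta P_n(\bk)\theta$.

\subsection{Assumptions and statement of the main results}

Fix $1\le N<M$. The two hypotheses below are those of \cite{CGLM}.

\medskip
\noindent{\bf Assumption 1.} \emph{Each of $K_N$ and $K_{N+1}$ consists of finitely many points and piecewise smooth curves, and the two sets are disjoint.}

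\medskip
\noindent{\bf Assumption 2.} \emph{The set $K_{N+2}$ also consists of finitely many points and piecewise smooth curves, and it does not meet $K_{N+1}$.}

\begin{theorem}[{\cite[Theorem 2.1]{CGLM}}]\label{th:main}
Suppose that Assumption 1 holds. Then there is a smooth family $P(\bk)$, $\bk\in\BZ$, of projectors of rank $N+1$ with $P_N\le P$ on $\BZ\setminus K_N$.

If Assumption 2 holds too, one can require in addition that $P\le P_{N+2}$ on $\BZ\setminus K_{N+2}$.

In both cases, if the system is TRS, one can also require that $P$ be TRS.
\end{theorem}

The particular family that we construct always has a Bloch frame.

\begin{corollary}\label{cor:frame}
In every case of Theorem~\ref{th:main}, $P$ can be chosen so that $\Ran P(\bk)$ has an orthonormal basis $\phi_1(\bk),\dots,\phi_{N+1}(\bk)$ which is smooth on $\BZ$. If the system is TRS, the basis can be chosen with $\phi_j(-\bk)=\theta\phi_j(\bk)$.
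\end{corollary}

For a periodic Schr\"odinger operator, the inverse Bloch transforms of the $\phi_j$ are $N+1$ Wannier functions which decay faster than any polynomial and represent the first $N$ bands.

\subsection{Discussion of the assumptions and statements}

\paragraph{Assumptions}
We use only that $K_N$ (and $K_{N+2}$, for the second assertion) is disjoint from $K_{N+1}$ and has zero area, in the sense of two-dimensional Hausdorff measure. The size and shape of $K_{N+1}$ play no role.

\paragraph{Frames without time-reversal symmetry}
In \cite{CGLM} the Bloch frame is obtained for TRS systems, from the theory of insulators. For other systems the authors point out that $P$ may be topologically obstructed, and they suggest a Parseval frame of $N+2$ functions. Corollary~\ref{cor:frame} shows that the obstruction can always be avoided by the choice of $P$.

\paragraph{Localisation}
The cut-off function makes $P$ smooth but not analytic. This cannot be improved in general \cite[Appendix A]{CGLM}. Since the trial state is chosen by genericity, we obtain no explicit constants in the decay estimates.

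\section{Slater determinants and trial states}\label{sec:tools}

We write $\bigwedge^n\cH$ for the Hilbert space of $n$ fermions, with scalar product
\[
\langle f_1\wedge\dots\wedge f_n,\ g_1\wedge\dots\wedge g_n\rangle=\det\big(\langle f_i,g_j\rangle\big)_{i,j}.
\]
A \emph{Slater determinant} is a non-zero vector of the form $\Psi=f_1\wedge\dots\wedge f_n$. Its \emph{density matrix} $\gamma_\Psi$ is the rank-$n$ projector on the span of the $f_j$. The operator $C_\Psi f:=\Psi\wedge f$ is a bounded linear function of $\Psi\in\bigwedge^n\cH$. For a Slater determinant it satisfies
\begin{equation}\label{eq:gram}
C_\Psi^*C_\Psi=\|\Psi\|^2\,(\Id-\gamma_\Psi).
\end{equation}
Indeed, we may rescale $\Psi$ and take the $f_j$ orthonormal, and the determinant above then gives $\langle\Psi\wedge f,\Psi\wedge g\rangle=\langle f,g\rangle-\sum_j\langle f,f_j\rangle\langle f_j,g\rangle$. By \eqref{eq:gram}, $\gamma_\Psi$ depends only on $\Psi$, and \emph{a smooth family of Slater determinants has a smooth family of density matrices}.

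\begin{lemma}\label{lem:linear}
Let $R\le Q$ be smooth families of projectors on an open subset of $\BZ$, with $R$ of rank $n$. After adding the zero vector, each of the following sets is a closed linear space whose projector is smooth in $\bk$:
\begin{enumerate}[(i)]
\item the Slater determinants $\Psi\in\bigwedge^n\cH$ with $\gamma_\Psi=R(\bk)$;
\item the Slater determinants $\Psi\in\bigwedge^{n+1}\cH$ with $R(\bk)\le\gamma_\Psi\le Q(\bk)$.
\end{enumerate}
Their dimensions are $1$ and $\rank(Q-R)$ respectively.
\end{lemma}

\begin{proof}
The statement is local. Near $\bk_0$, apply $R(\bk)$ to a basis of $\Ran R(\bk_0)$ and orthonormalise. The exterior product of the resulting vectors is a smooth unit Slater determinant $\Upsilon(\bk)$ with $\gamma_\Upsilon=R$. The first space is $\C\Upsilon$, and its projector is $|\Upsilon\rangle\langle\Upsilon|$.

The second space is $\{\Upsilon\wedge f: f\in\Ran Q\}$, that is, the range of $J:=C_\Upsilon Q$. By \eqref{eq:gram} we have $J^*J=Q-R$, so $J$ is a partial isometry. Its range is therefore closed, has dimension $\rank(Q-R)$, and has the smooth projector $JJ^*$.
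\end{proof}

Now let $\cG$ be a complex Hilbert space with a conjugation $\Theta$. Put $\cG_{\rm r}:=\{v\in\cG:\Theta v=v\}$, so that $\cG=\cG_{\rm r}+\ri\,\cG_{\rm r}$. A \emph{trial state} is a function on $\BZ$ of the form
\begin{equation}\label{eq:trial}
a(\bk)=a_0+\ri\sum_{j=1}^3\sin(2\pi k_j)\,a_j,\qquad a_0,\dots,a_3\in\cG_{\rm r}.
\end{equation}
Trial states form a real Hilbert space $\cT\simeq\cG_{\rm r}^4$, and they all satisfy $a(-\bk)=\Theta a(\bk)$.

The next lemma says that $2r$ generic real equations have no solution on a set of dimension less than $2r$. We write $\haus^s$ for the $s$-dimensional Hausdorff measure. Recall that Lipschitz maps preserve $\haus^s$-null sets, and that $\haus^s$ is Lebesgue measure on $\R^s$ \cite[Chap.~2]{EG}. Recall also Baire's theorem: a Hilbert space is not \emph{meagre}, that is, not a countable union of nowhere dense sets.

\begin{lemma}\label{lem:generic}
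Let $r\ge1$ be an integer, and let $X\subset\BZ$ be open or closed, with $\haus^{2r}(X)=0$. Let $R$ be a smooth family of projectors on $\cG$, of rank at least $r$, defined in a neighbourhood of $X$. Then, for all $a$ outside a meagre subset of $\cT$,
\[
R(\bk)a(\bk)\ne0\qquad\text{for every }\bk\in X.
\]
\end{lemma}

No symmetry is required of $R$. For $r=2$ the condition $\haus^{2r}(X)=0$ is automatic, and for $r=1$ it holds for finite unions of points and piecewise smooth curves.

\begin{proof}
Define bounded real-linear maps $L_\bk\colon\cT\to\cG$ by $L_\bk a:=R(\bk)a(\bk)$. We must show that $\bigcup_{\bk\in X}\Ker L_\bk$ is meagre.

If $\bk\in X$ is one of the eight points of $\{0,1/2\}^3$, then $a(\bk)=a_0$ ranges over $\cG_{\rm r}$, which spans $\cG$ over $\C$. Hence $L_\bk\neq0$, and its kernel is nowhere dense.

At any other point $\bk_0\in X$, one of the sines in \eqref{eq:trial} is non-zero, so $a(\bk_0)$ ranges over all of $\cG$. Thus $L_{\bk_0}$ is injective on some subspace $W\subset\cT$ of real dimension $2r$. On a small closed ball around $\bk_0$, the restriction $A_\bk:=L_\bk|_W$ has the smooth left inverse $A_\bk^+:=(A_\bk^{T}A_\bk)^{-1}A_\bk^{T}$, where the transpose refers to the real scalar products. Take the ball so small that its intersection $Y$ with $X$ is compact. Then
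\[
Z:=\bigcup_{\bk\in Y}\Ker L_\bk
\]
is closed. Fix $a\in\cT$. If $w\in W$ and $a+w\in Z$, then $w=-A_\bk^+L_\bk a$ for some $\bk\in Y$. All such $w$ therefore lie in a Lipschitz image of $Y$, which is a Lebesgue null set in $W\simeq\R^{2r}$. So $a+w\notin Z$ for arbitrarily small $w$, and $Z$ has empty interior. Countably many of these balls cover $X\setminus\{0,1/2\}^3$, which proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

If $M=N+1$ we take $P=\Id$, so we assume $M\ge N+2$. To treat the first two assertions together, set
\[
(Q,K):=\begin{cases}
(\Id,\ K_N)&\text{under Assumption 1 alone},\\
(P_{N+2},\ K_N\cup K_{N+2})&\text{under Assumptions 1 and 2}.
\end{cases}
\]
The set $K$ is compact, has zero area and does not meet $K_{N+1}$. On $\BZ\setminus K$, the projectors $P_N\le Q$ are smooth and $\rank(Q-P_N)\ge2$. Both inclusions in the theorem will follow if we find a smooth $P$ of rank $N+1$ such that
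\begin{equation}\label{eq:goal}
P=P_{N+1}\quad\text{on }K,\qquad\qquad P_N\le P\le Q\quad\text{on }\BZ\setminus K.
\end{equation}

We work in $\cG:=\bigwedge^{N+1}\cH$, with the conjugation $\Theta(f_1\wedge\dots\wedge f_{N+1}):=\theta f_1\wedge\dots\wedge\theta f_{N+1}$. Here $\theta$ is the time-reversal operator if the system is TRS, and any conjugation of $\cH$ otherwise.

\subsection{Without the TRS constraint}\label{ssec:construction}

Lemma~\ref{lem:linear} provides two smooth families of projectors on $\cG$.
\begin{itemize}
\item For $\bk\notin K_{N+1}$, let $D(\bk)$ be the projector on the space of Slater determinants with $\gamma_\Psi=P_{N+1}(\bk)$. It has rank $1$.
\item For $\bk\notin K$, let $\Pi(\bk)$ be the projector on the space of Slater determinants with $P_N(\bk)\le\gamma_\Psi\le Q(\bk)$. It has rank at least $2$.
\end{itemize}
Where both are defined we have $P_N\le P_{N+1}\le Q$, and hence $D\le\Pi$.

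Apply Lemma~\ref{lem:generic} to $D$ on $X=K$ with $r=1$, and to $\Pi$ on $X=\BZ\setminus K$ with $r=2$. By Baire's theorem, there is a trial state $a$ with
\[
Da\ne0\quad\text{everywhere on }K,\qquad\qquad \Pi a\ne0\quad\text{everywhere on }\BZ\setminus K.
\]
The open set $O:=\{\bk\notin K_{N+1}:D(\bk)a(\bk)\ne0\}$ contains $K$. Choose a smooth function $\chi\colon\BZ\to[0,1]$ which is supported in $O$ and equals $1$ in a neighbourhood of $K$, and define
\begin{equation}\label{eq:Psi}
\Psi:=\chi\,Da+(1-\chi)\,\Pi a .
\end{equation}
The supports of $\chi$ and $1-\chi$ lie in the domains of $D$ and $\Pi$ respectively. Each term, extended by zero, is therefore smooth on $\BZ$. Moreover $\Psi$ never vanishes, because
\[
\langle a,\Psi\rangle=\chi\,\|Da\|^2+(1-\chi)\,\|\Pi a\|^2>0 .
\]
On $K$ we have $\Psi=Da\in\Ran D$. Outside $K$ we have $\Psi\in\Ran\Pi$, since $D\le\Pi$. Thus $\Psi$ is a smooth family of Slater determinants, and
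\[
P:=\gamma_\Psi
\]
is a smooth family of projectors of rank $N+1$. It satisfies \eqref{eq:goal} by the definitions of $D$ and $\Pi$.

\subsection{With the TRS constraint}

It suffices to take $\chi$ even in \eqref{eq:Psi}. This is possible because $K=-K$, so that $\chi$ may be replaced by $\chi(\bk)\chi(-\bk)$. To see that it suffices, note that $\Theta$ maps Slater determinants to Slater determinants, with $\gamma_{\Theta\Psi}=\theta\gamma_\Psi\theta$. Since $P_N$, $P_{N+1}$ and $Q$ are TRS, the definitions of $D$ and $\Pi$ give
\[
D(-\bk)=\Theta D(\bk)\Theta,\qquad \Pi(-\bk)=\Theta\,\Pi(\bk)\Theta .
\]
As $a(-\bk)=\Theta a(\bk)$, we obtain $\Psi(-\bk)=\Theta\Psi(\bk)$, and therefore $P(-\bk)=\theta P(\bk)\theta$. Theorem~\ref{th:main} is proved. \qed

\appendix

\section{Construction of the Bloch frame}\label{app:frame}

Here we deduce Corollary~\ref{cor:frame}. Lemma~\ref{lem:generic} supplies all the vectors but one, and the Slater determinant $\Psi$ supplies the last.

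\begin{proof}[Proof of Corollary~\ref{cor:frame}]
If $M=N+1$, take a constant orthonormal basis of vectors fixed by $\theta$. Otherwise let $P=\gamma_\Psi$ be as in Section~\ref{sec:proof}, and rescale $\Psi$ so that $\|\Psi(\bk)\|=1$.

Let $1\le j\le N$, and suppose that smooth orthonormal vectors $\phi_1,\dots,\phi_{j-1}$ in $\Ran P$ have been constructed. The smooth projector
\[
R_j:=P-\sum_{i<j}|\phi_i\rangle\langle\phi_i|
\]
has rank $N+2-j\ge2$. Lemma~\ref{lem:generic}, with $(\cG,\Theta)=(\cH,\theta)$, $X=\BZ$ and $r=2$, gives a trial state $b_j$ such that $R_jb_j$ never vanishes. We set $\phi_j:=R_jb_j/\|R_jb_j\|$.

Now let $\Upsilon:=\phi_1\wedge\dots\wedge\phi_N$. At each $\bk$ there is a unit vector $\phi_{N+1}\in\Ran P$, orthogonal to $\phi_1,\dots,\phi_N$, such that $\Psi=\Upsilon\wedge\phi_{N+1}$. By \eqref{eq:gram} it equals $C_\Upsilon^*\Psi$, so it is unique and smooth.

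In the TRS case, induction shows that $R_j$ is TRS and that $\phi_j(-\bk)=\theta\phi_j(\bk)$ for $j\le N$. Since $\Psi(-\bk)=\Theta\Psi(\bk)$, the vector $\theta\phi_{N+1}(\bk)$ has the properties which define $\phi_{N+1}(-\bk)$. By uniqueness the two are equal.
\end{proof}

\end{document}
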